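# The cohomological width of tori in every fixed degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alagalingam proved that every continuous map from $T^n$ to a $q$-manifold has a fibre on which $H^1(T^n)$ restricts with rank at least $n-q$. We prove the sharp analogue in every degree $k$: for large $n$, some fibre carries rank at least $\binom{n-q}{k}$. The target may be any metrizable space of dimension at most $q$. We also determine the width of $(S^p)^n$ in degree $p$ for all $p$ and $n$, and we improve Gromov's maximal fibre inequality by an exponential factor.

## 1. Introduction

For a closed smooth manifold $X$ and a space $Y$, put
$$\operatorname{width}_k(X/Y)=\min_{f\colon X\to Y}\ \max_{y\in Y}\ \operatorname{rk}\big[H^k(X)\to \check H^k(f^{-1}y)\big],$$
where $f$ runs over continuous maps. The total width $\operatorname{width}_*$ is defined in the same way using all of $H^*(X)$. Coefficients are in $\mathbb Z$, $\mathbb Q$ or $\mathbb C$, which all give the same ranks. Throughout, $q\ge1$ and **$Y$ is a metrizable space of covering dimension at most $q$**.

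### Previous results

To my knowledge, the best known bounds are the following.

* Gromov [G2, p. 424] proved that $\operatorname{width}_k(T^n/\mathbb R)\ge(1-\frac{2k}n)\binom nk$ for $k<n/2$.
* Gromov's *maximal fibre inequality* ([G1], [G2, §4.2]; see also [DGPZ, Theorem 1.1]) says that $\operatorname{width}_*(T^n/Y)\ge2^k$ if $n\ge(q+1)k$. The proof gives rank $\binom kj$ in degree $j$.
* Alagalingam [Al, Theorem 1.4] proved that $\operatorname{width}_1(T^n/N)=n-q$ for every $q$-manifold $N$.
* Alagalingam [Al, Theorem 1.5] also proved that $\operatorname{width}_p(X/N)\ge n-q$ for simply connected $X$ of the rational homotopy type of $(S^p)^n$, provided that $p\ge3$ is odd, $n\le p-2$, and $N$ is an orientable $q$-manifold. That paper suggests that the condition $n\le p-2$ is unnecessary, and leaves even $p$ open.

### New results

**Theorem A.** *Let $p$ be odd and $k\ge1$. Let $X$ be a closed manifold with $n>q$ classes in $H^p(X;\mathbb Q)$ whose product is nonzero, for example $T^n$ or $(S^p)^n$.*

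1. *There is $n_0(k,q)$ such that $\operatorname{width}_{kp}(X/Y)\ge\binom{n-q}{k}$ whenever $n\ge n_0(k,q)$.*
2. *For every $n$, $\operatorname{width}_{kp}(X/Y)\ge\big(1-13q^2k^4/n^2\big)\binom{n-q}{k}$.*
3. *If $n\ge(q+1)k$, every continuous map $X\to Y$ has a fibre on which $H^{jp}(X)$ restricts with rank at least $\binom{n-qk}{j}$ for all $0\le j\le k$.*

*Part 1 is sharp. If $Y$ contains an embedded $q$-ball and $n\ge n_0(k,q)$, then*
$$\operatorname{width}_k(T^n/Y)=\operatorname{width}_{kp}\big((S^p)^n/Y\big)=\binom{n-q}{k}.$$

For $k,q\ge2$ the previous bound for tori was $\binom{\lfloor n/(q+1)\rfloor}{k}$, which is asymptotically smaller by a factor $(q+1)^k$. Part 1 improves the known bound even for $Y=\mathbb R$. Part 3 contains the maximal fibre inequality in characteristic zero. Its case $k=1$ contains both lower bounds of Alagalingam quoted above, without the condition $n\le p-2$.

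**Theorem B.** *For every $p\ge1$, even or odd, and every $n>q$, we have $\operatorname{width}_p((S^p)^n/Y)\ge n-q$. Equality holds if $Y$ contains an embedded $q$-ball.*

**Corollary C.** *Let $\rho_q>1$ be the root of $\rho^{q+1}=\rho^q+1$. Then*
$$\operatorname{width}_*(T^n/Y)\ge \rho_q^{\,n-q}/(n+1).$$

Since $\rho_q^{q+1}>2$, this improves the maximal fibre inequality exponentially for every $q$. For $q=2$ the base rises from about $1.26$ to about $1.47$. A standard construction (§7) gives $\operatorname{width}_*(T^n/\mathbb R^q)\le(e(q+1))^{n/(q+1)}$. Hence the lower and upper exponential growth rates of $\operatorname{width}_*(T^n/\mathbb R^q)$ are both $(1+o(1))\frac{\log q}{q}$ as $q\to\infty$. The previous lower rate was $\frac{\log2}{q+1}$.

The constant $n_0$ given by the proof is very large, which is why part 2 is included. The exact growth rate of the total width for fixed $q$ is not determined here. For $Y=\mathbb R$ and $k$ proportional to $n$, Gromov's first bound remains stronger than ours.

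### Method

We reduce the $n$ classes to a bounded number by a generic restriction, in the spirit of Green's hyperplane restriction theorem [Gr]. Generic initial ideals show that, after this restriction, each small fibre kills all degree-$k$ multiples of $q$ linear forms, and at least one further element. These linear forms vary with the fibre. We rule out this situation with a truncated Weil algebra, modelled on Bott's vanishing theorem for foliations [Bo, KT].

## 2. Covers and generic restriction

### Covers

Fix a continuous map $f\colon X\to Y$. By continuity of Čech cohomology and finite-dimensionality of $H^*(X;\mathbb C)$, each $y$ has a neighbourhood $O_y$ such that every class vanishing on $f^{-1}y$ vanishes on $f^{-1}O_y$. Refine these neighbourhoods to a finite open cover of $f(X)$ of multiplicity at most $q+1$. Let $(U_a)$ be its pullback to $X$.

The rank of restriction to each $U_a$ is at most the rank of restriction to a corresponding fibre, in all degrees at once. **It therefore suffices to prove the lower bounds for some $U_a$.**

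If $(\lambda_a)$ is a smooth partition of unity subordinate to a cover of multiplicity at most $q+1$, then
$$d\lambda_{a_0}\wedge\dots\wedge d\lambda_{a_q}=0\qquad\text{for all }a_0,\dots,a_q.\tag{1}$$
Indeed, near each point at most $q+1$ of the functions are nonzero, and they sum to $1$.

### A generic basis

In §§2–5, $p$ is odd. Represent the $n$ given classes by closed forms, and let $V$ be their complex span. These forms generate an exterior algebra $\bigwedge V$ inside the complex de Rham algebra $\Omega(X)$, and its top element is not exact. We say that $\bigwedge^wV$ has *weight* $w$.

Let $I_a\subset\bigwedge V$ be the graded ideal of forms that are exact on $U_a$, and put
$$R_k(a)=\dim\big(\textstyle\bigwedge V/I_a\big)_k .$$
This is a lower bound for the rank of $H^{kp}(X)\to H^{kp}(U_a)$.

Given a basis $x_1,\dots,x_n$ of $V$, order the monomials of each weight reverse lexicographically: $x_S\succ x_{S'}$ if the largest element of $S\triangle S'$ lies in $S'$. Let $\mathcal L_a$ be the family of sets $S\subset[n]=\{1,\dots,n\}$ such that $x_S$ is the largest monomial of some homogeneous element of $I_a$. Then $\mathcal L_a$ is closed under supersets, and $R_k(a)$ is the number of $k$-sets outside $\mathcal L_a$.

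We use the following theorem on generic initial ideals [AHH, Theorem 1.6 and Proposition 1.7].

> There is a nonempty Zariski open set of bases on which $\mathcal L_a$ is constant and *shifted*. This means that if $\{s_1<\dots<s_k\}\in\mathcal L_a$ and $s_i'\le s_i$ for all $i$, then $\{s'_1<\dots<s'_k\}\in\mathcal L_a$.

Call a basis *generic* if it lies in this open set for every $a$. Fix a generic basis.

### Deleting variables

Let $m\le n$. Put
$$\bar V=\langle x_1,\dots,x_m\rangle,\qquad \Lambda=\textstyle\bigwedge\bar V,\qquad \tau=x_1\cdots x_m.$$
Let $g\mapsto\bar g$ be the homomorphism $\bigwedge V\to\Lambda$ that sets $x_{m+1},\dots,x_n$ equal to zero. For open $U\subset X$, define a graded-commutative differential algebra
$$\mathcal A(U)=\Omega(U)[t_{m+1},\dots,t_n],\qquad \deg t_i=p-1,\qquad dt_i=x_i .$$

**Lemma 2.1.**

(a) *$\tau$ is not exact in $\mathcal A(X)$.*

(b) *Every element of $\bar I_a$ is exact in $\mathcal A(U_a)$.*

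(c) *$\dim(\bar I_a)_k$ is at least the number of $k$-subsets of $[m]$ in $\mathcal L_a$.*

*Proof.* (a) If $\tau=d\alpha$, comparing constant terms in the $t_i$ gives $\tau=d\alpha_0+\sum_{i>m}x_i\alpha_i$ in $\Omega(X)$. Multiplying by $x_{m+1}\cdots x_n$ shows that $x_1\cdots x_n$ is exact, a contradiction.

(b) Write $g\in I_a$ as $\bar g+\sum_{i>m}x_ig_i$ with $g_i\in\bigwedge V$. Then $\bar g=g-d\sum_i t_ig_i$.

(c) If $g$ has leading monomial $x_S$ with $S\subset[m]$, then so does $\bar g$. ∎

### Proof of Theorem A(3)

Take $m=(q+1)k$. Suppose that $\{m-k+1,\dots,m\}\in\mathcal L_a$ for every $a$. By shiftedness and Lemma 2.1, all of $\Lambda^k$ is exact in every $\mathcal A(U_a)$.

Write $\tau=y_0\cdots y_q$ with $y_i\in\Lambda^k$, and choose $\beta_{ia}\in\mathcal A(U_a)$ with $d\beta_{ia}=y_i$. Then $y_i$ is cohomologous in $\mathcal A(X)$ to
$$y_i-d\sum_a\lambda_a\beta_{ia}=-\sum_a d\lambda_a\wedge\beta_{ia}.$$
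The product of these $q+1$ elements is zero by (1). So $\tau$ is exact, contrary to Lemma 2.1(a).

Thus $\{m-k+1,\dots,m\}\notin\mathcal L_a$ for some $a$. By shiftedness, $\mathcal L_a$ contains no $k$-subset of $\{m-k+1,\dots,n\}$, and hence no smaller subset of it. This interval has $n-qk$ elements. Therefore $R_j(a)\ge\binom{n-qk}{j}$ for all $j\le k$. ∎

This also proves parts 1 and 2 for $k=1$. In §§3–5 we assume $k\ge2$.

## 3. Two lemmas on exterior algebras

The first lemma turns information about leading monomials into actual linear factors.

**Lemma 3.1.** *Let $1\le s\le m$ and $n\ge m+k-1$. If $\{s,m+1,\dots,m+k-1\}\in\mathcal L_a$, then there is an $s$-dimensional subspace $W\subset\bar V$ with $W\Lambda^{k-1}\subset\bar I_a$.*

*Proof.* Put $\omega=x_{m+1}\cdots x_{m+k-1}$ and fix $j\le s$. By shiftedness, $x_j\omega$ is a leading monomial of $I_a$. Consider the corresponding element of the reduced echelon basis of $(I_a)_k$. By Cramer's rule, its coefficients depend continuously on the generic basis.

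The only monomials in $x_1,\dots,x_{m+k-1}$ smaller than $x_j\omega$ are the $x_i\omega$ with $j<i\le m$. Hence
$$\ell_j\,\omega\in I_a+(x_{m+k},\dots,x_n),\qquad\text{where } \ell_j=x_j+\sum_{j<i\le m}c_{ji}x_i,$$
and the $c_{ji}$ depend continuously on the basis.

Take any $y_1,\dots,y_{k-1}\in\bar V$. Replace $x_{m+i}$ by $x_{m+i}+\eta y_i$ for $1\le i\le k-1$, and keep the other basis vectors. For small $\eta$ the new basis is generic, so
$$\ell_j(\eta)\prod_{i=1}^{k-1}(x_{m+i}+\eta y_i)\in I_a+(x_{m+k},\dots,x_n),$$
where $\ell_j(\eta)\in\bar V$ tends to $\ell_j$ as $\eta\to0$. Applying the original map $g\mapsto\bar g$ gives $\eta^{k-1}\ell_j(\eta)y_1\cdots y_{k-1}\in\bar I_a$. Divide by $\eta^{k-1}$ and let $\eta\to0$ to obtain $\ell_jy_1\cdots y_{k-1}\in\bar I_a$. Take $W=\langle\ell_1,\dots,\ell_s\rangle$. ∎

For a finite graded $\Lambda$-module $L$, write $T_i(L)=\operatorname{Tor}_i^\Lambda(L,\mathbb C)$. The Cartan resolution of $\mathbb C$ has terms $\Lambda\otimes\operatorname{Sym}^i\bar V$ (see [AHH]), so $T_i(\mathbb C)$ lies in weight $i$. We will use two consequences.

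* If $L$ lies in weights $\le c$, then $T_i(L)$ lies in weights $\le c+i$.
* For a subspace $W\subset\bar V$, the group $T_i(\Lambda/(W))$ lies in weight $i$.

The second lemma says that an ideal generated in bounded weight has no early syzygies near the top weight $m$.

**Lemma 3.2.** *For all $k,C\ge1$ there is $m_0(k,C)$ with the following property. If $m\ge m_0$ and $J\subset\Lambda$ is an ideal generated in weight $k$, then*
$$T_i(\Lambda/J)_w=0\qquad\text{for } i\le C\text{ and } w\ge m-C .$$

*Proof.* Assume $m>C+k$. Let $L$ be the kernel of a map $\Lambda(-k)^r\to\Lambda$ with image $J$. In weights $w>k$, the groups $T_0(\Lambda/J)$ and $T_1(\Lambda/J)$ vanish, and $T_i(\Lambda/J)\cong T_{i-2}(L)$ for $i\ge2$.

Let $N$ be the dual module, graded by $N_c=(L_{m-c})^*$. The vector space dual of $\Lambda$ is a free module of rank one. Dualizing $0\to L\to\Lambda(-k)^r\to\Lambda$ therefore presents $N$ with generators of weight $-k$ and **one** relation, of weight $0$.

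By the Cartan resolution, the dual of $T_i(L)_w$ is the cohomology of
$$\Big(N\otimes\mathbb C[\xi_1,\dots,\xi_m],\ \sum_jx_j\xi_j\Big)\tag{2}$$
at $N_{m-w+i}$, in polynomial degree $i$. So it suffices to show that (2) is exact at $N_c\otimes\mathbb C[\xi]$ for all $c\le2C$.

*Claim.* One can discard a number of the variables $x_j$, bounded in terms of $k$ and $C$, so that the following holds. Over the exterior algebra $\Lambda'$ on the remaining variables, $N$ has a presentation with generators of weight $\ge-k$ and no relations of weight $\le2C+1$.

Suppose the current presentation has a nonzero relation of weight at most $2C+1$. Choose one of least weight $e$. It has a nonzero coefficient at some $x_S\gamma$, where $\gamma$ is a generator and $|S|\le e+k\le 2C+k+1$. Discard the variables indexed by $S$.

A presentation over the smaller algebra is obtained by multiplying all old generators and all old relations by the monomials $x_{S'}$ with $S'\subset S$. This creates no additional relations of weight $\le e$. The chosen relation now has a nonzero scalar coefficient at the generator $x_S\gamma$, so we can eliminate that generator and that relation.

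This step lowers the number of relations of weight $e$. It discards at most $2C+k+1$ variables, and it multiplies the total number of relations by at most $2^{2C+k+1}$. We start with one relation and treat $e=0,1,\dots,2C+1$ in turn. So the number of steps is bounded in terms of $k$ and $C$, which proves the claim.

By the claim, $N$ agrees in weights $\le2C+1$ with a free $\Lambda'$-module generated in weights $\ge-k$. Let $m'$ be the number of remaining variables. Filter (2) by the degree in those $\xi_j$ that belong to discarded variables. This filtration is finite in each polynomial degree, and the associated graded differential is $\sum x_j\xi_j$, summed over the remaining variables.

For the free module $\Lambda'$ this differential gives the Koszul complex, whose cohomology lies in weight $m'$. Hence (2) is exact for $c\le2C$ as soon as $m'-k>2C$. This holds when $m$ is large. ∎

## 4. A vanishing theorem

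Let $\sigma$ range over the simplices of the nerve of $(U_a)$, and put $U_\sigma=\bigcap_{a\in\sigma}U_a$. The nerve has dimension at most $q$. Set
$$C=2qk+q+1.$$

**Proposition 4.1.** *Let $m>C$. Suppose that for each $a$ there are a $q$-dimensional subspace $W_a\subset\bar V$ and a subspace $K_a\subset\Lambda^k$ such that*
$$W_a\Lambda^{k-1}\subsetneq K_a$$
*and every element of $K_a$ is exact in $\mathcal A(U_a)$. Let $J(\sigma)$ be the ideal generated by the $K_a$ with $a\in\sigma$, and let $Q(\sigma)=\Lambda/J(\sigma)$. Suppose also that*
$$T_i(Q(\sigma))_w=0\qquad\text{for all }\sigma,\quad i\le q+1,\quad w\ge m-C.\tag{3}$$
*Then $\tau$ is exact in $\mathcal A(X)$.*

*Proof.* First note that
$$Q(\sigma)_{m-q}=0.\tag{4}$$
To see this, take $a\in\sigma$. The ideal $J(\sigma)$ contains the part of $(W_a)$ of weight $\ge k$, and $m-q\ge k$. Its image in $\bigwedge(\bar V/W_a)$ is a nonzero ideal, so that image contains the top weight $m-q$.

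**Step 1. Conventions.** A *diagram* $D$ assigns an object $D(\sigma)$ to each simplex, with compatible maps $D(\sigma)\to D(\sigma')$ for $\sigma\subset\sigma'$. Our complexes have a weight and a homological *degree*. Differentials preserve weight and lower degree by one. The sign rule uses the parity of weight plus degree. The algebra $\Lambda$ lies in degree $0$.

For a diagram $D$ of complexes, form the alternating Čech double complex
$$\check C^i(D_j)=\bigoplus_{\dim\sigma=i}D_j(\sigma),\qquad 0\le i\le q.$$
Let $\mathbb H(D)$ be the weight $m$ part of the homology of its total complex at $\bigoplus_j\check C^j(D_j)$.

Call $D$ *negligible* if $H_j(D(\sigma))_m=0$ for all $\sigma$ and all $0\le j\le q$. In that case $\mathbb H(D)=0$, because the components of a cocycle $(e_0,\dots,e_q)$ can be removed one after another by subtracting coboundaries. Extensions of negligible diagrams are negligible.

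Regard $\mathcal A$ as a diagram by placing $\mathcal A^{pw-j}(U_\sigma)$ in weight $w$ and degree $j$. This respects parity because $p$ is odd. The generalized Mayer–Vietoris sequence for forms [BT, §8] stays exact after adjoining the $t_i$. Therefore
$$\mathbb H(\mathcal A)=H^{pm}(\mathcal A(X)),$$
and the constant Čech $0$-cochain $\tau$ corresponds to the class of $\tau$.

**Step 2. A Weil algebra.** Define diagrams
$$W(\sigma)=\sum_{a\in\sigma}W_a,\qquad M=\Lambda\otimes_{\mathbb C}W,\qquad M'=\Lambda^{\ge k-1}\otimes_{\mathbb C}W\subset M,$$
where $W$ has weight $1$. The multiplication map $\varepsilon\colon M\to\Lambda$ sends $M'$ into $J$.

Choose a resolution $P\to M'$ by free diagrams of graded $\Lambda$-modules. Here a free diagram is a finite sum of diagrams, each freely generated by one homogeneous element at one simplex. Such a summand is free of rank one on the simplices containing the given one, and zero elsewhere. In particular, $P(\sigma)$ is a free resolution of $M'(\sigma)$. Write $\partial$ for the differential of $P$. Write $\varepsilon$ also for the composite $P\to M\to\Lambda$, which is zero in positive degrees.

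From now on, tensor products and graded-symmetric powers of modules are over $\Lambda$. Let $uP$ be a copy of $P$ with degrees raised by one, where $u$ is an odd $\Lambda$-linear symbol. Define a diagram of differential algebras
$$B(P)=\operatorname{Sym}(P\oplus uP),\qquad dz=\partial z,\qquad d(uz)=\varepsilon(z)-z-u\,\partial z\qquad(z\in P).$$
One checks on generators that $d^2=0$. The same definition gives $B(M)$, and there is a map $B(P)\to B(M)$.

Let $F^r\subset B(P)$ be the $r$-th power of the ideal generated by $P$. It is a subcomplex, and
$$\operatorname{gr}^rB(P):=F^r/F^{r+1}=\operatorname{Sym}^rP\otimes\operatorname{Sym}(uP).$$
Finally, put
$$Z=F^{q+1}+(uP)\,F^q+J\,F^q .$$
This is a subcomplex because $\varepsilon(P)\subset J$. We have $F^q/Z=\operatorname{Sym}^qP\otimes Q$.

**Step 3. A comparison.** We show the following.

> $(*)$ Let $b\le2q$, and let $E$ be $\Lambda$ or $Q$. At each simplex, the cone of $P^{\otimes b}\otimes E\to M^{\otimes b}\otimes E$ has no homology of weight $m$ in degrees $\le q+1$.

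Replace the factors $P$ by $M$ one at a time. The cone of each step has the form $G\otimes D\otimes E$. Here $D=\operatorname{cone}(P\to M)$, and $G$ is a tensor product of $b-1$ factors, each equal to $P$ or $M$.

The complex $D$ is a free resolution of $M/M'$, which is filtered by copies of $\mathbb C$ in weights $\le k-1$. Both choices of $E$ satisfy the vanishing in (3); for $E=\Lambda$ this is because $m>C$. So for $i\le q+1$, the group $H_i(D\otimes E)$ vanishes in weights $\ge m-C+k-1$.

The exact sequence $0\to M'\to M\to M/M'\to0$ shows that $T_j(M')$ lies in weights $\le k+j$. Passing to minimal resolutions, $G$ is homotopy equivalent to a free complex whose generators of degree $j$ have weight at most $(b-1)k+j$.

It follows that, in degrees $\le q+1$, the homology of $G\otimes D\otimes E$ vanishes in all weights at least
$$(m-C+k-1)+(2q-1)k+q+1=m-1.$$
This proves $(*)$.

**Step 4. The diagram $B(P)/Z$ is negligible.** It is filtered by the $\operatorname{gr}^rB(P)$ for $0\le r<q$, together with $\operatorname{Sym}^qP\otimes Q$. We treat these in turn.

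Let $r<q$. Filter the cone of $\operatorname{gr}^rB(P)\to\operatorname{gr}^rB(M)$ increasingly by the number $s$ of factors $uz$. Since we work in characteristic zero, the $s$-th graded piece is a direct summand of the cone of $P^{\otimes(r+s)}\to M^{\otimes(r+s)}$, with degrees raised by $s$.

This piece has no homology of weight $m$ in degrees $\le q+1$. For $s\le q+1$ that follows from $(*)$, and for larger $s$ it holds for degree reasons. Hence $H_j(\operatorname{gr}^rB(P))_m$ injects into $H_j(\operatorname{gr}^rB(M))_m$ for $j\le q$.

Now
$$\operatorname{gr}^rB(M)=\textstyle\bigwedge^rW\otimes_{\mathbb C}\Lambda\otimes_{\mathbb C}\operatorname{Sym}_{\mathbb C}(uW),$$
where $uW$ is even and $d(uv)=v\in\Lambda$ for $v\in W$. By the polynomial Poincaré lemma, the homology is $\bigwedge^rW\otimes_{\mathbb C}\bigwedge(\bar V/W)$. Since $\dim W\ge q$, its weights are at most $r+m-q<m$. So $\operatorname{gr}^rB(P)$ is negligible.

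The last piece, $\operatorname{Sym}^qP\otimes Q$, is a direct summand of $P^{\otimes q}\otimes Q$. The weight $m$ part of $M^{\otimes q}\otimes Q$ is $W^{\otimes q}\otimes_{\mathbb C}Q_{m-q}$, which is zero by (4). By $(*)$, this piece is negligible too.

Thus $\mathbb H(B(P)/Z)=0$. Consequently, in the total Čech complex of $B(P)$, the constant cocycle $\tau$ is cohomologous to a cocycle
$$e=(e_0,\dots,e_q),\qquad e_j\in\check C^j(Z_j).$$

**Step 5. Mapping to forms.** If $z$ is a free generator of $P_0$ at $\sigma$, then $\varepsilon(z)\in J(\sigma)$ is exact in $\mathcal A(U_\sigma)$. Choose a primitive for each such generator. By freeness, these choices define an odd $\Lambda$-linear map of diagrams $h\colon P_0\to\mathcal A$ with $dh=\varepsilon$. Extend $h$ by zero on $P_j$ for $j>0$.

Define a homomorphism of diagrams of $\Lambda$-algebras $\chi\colon B(P)\to\mathcal A$ by
$$\chi(uz)=h(z),\qquad \chi(z)=\varepsilon(z)-dh(z)-h(\partial z).$$
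It commutes with differentials, since $\chi(d(uz))=dh(z)$ and $\chi(\partial z)=-dh(\partial z)=d\chi(z)$. Moreover $\chi(P_0)=0$.

A monomial in $F^r$ of degree less than $r$ has a factor from $P_0$. Therefore
$$\chi(F^r_j)=0\qquad\text{for } j<r.\tag{5}$$
In particular $\chi(e_j)=0$ for $j<q$.

In degree $q$, (5) shows that $\chi$ kills both $F^{q+1}$ and $(uP)F^q$. It also shows that the elements of $\chi(F^q_q)$ are closed, because $d\chi(F^q_q)\subset\chi(F^q_{q-1})=0$. So on each $q$-simplex $\sigma$, the value of $\chi(e_q)$ is a sum of products of an element of $J(\sigma)$ with a closed element. It is therefore exact in $\mathcal A(U_\sigma)$.

Choose primitives to form a Čech $q$-cochain. Its Čech coboundary is zero, since the nerve has no $(q+1)$-simplices. Hence $\chi(e)$ is a total coboundary. As $\chi(e)$ is cohomologous to $\chi(\tau)=\tau$, the class of $\tau$ vanishes in $\mathbb H(\mathcal A)=H^{pm}(\mathcal A(X))$. ∎

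## 5. Proof of Theorem A(1) and A(2)

Let $1\le s\le m$ and $n\ge m+k-1$. Suppose that $\{s,m+1,\dots,m+k-1\}\notin\mathcal L_a$. By shiftedness, $\mathcal L_a$ then contains no $k$-subset of $\{s,\dots,n\}$ having at most one element $\le m$. Counting these sets gives
$$R_k(a)\ge N_s:=\binom{n-m}{k}+(m-s+1)\binom{n-m}{k-1}.\tag{6}$$

**Part 1.** Fix $m>\max(C,m_0(k,C))$, depending only on $k$ and $q$. By Vandermonde's identity,
$$N_q-\binom{n-q}{k}=\binom{n-m}{k-1}-O(n^{k-2}).$$
Choose $n_0\ge m+k-1$ so that this is nonnegative for all $n\ge n_0$.

Let $n\ge n_0$, and suppose that $R_k(a)<\binom{n-q}{k}$ for every $a$. By (6), $\{q,m+1,\dots,m+k-1\}\in\mathcal L_a$. Lemma 3.1 gives a $q$-dimensional subspace $W_a$ with
$$W_a\Lambda^{k-1}\subset K_a:=(\bar I_a)_k .$$

This inclusion is strict. By shiftedness, every $k$-subset of $[m]$ meeting $[q]$ lies in $\mathcal L_a$. The bound on $R_k(a)$ also forces some $k$-subset of $\{q+1,\dots,n\}$ into $\mathcal L_a$, and hence $\{q+1,\dots,q+k\}\in\mathcal L_a$. By Lemma 2.1(c),
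$$\dim K_a>\binom mk-\binom{m-q}{k}=\dim W_a\Lambda^{k-1}.$$

The elements of $K_a$ are exact by Lemma 2.1(b), and condition (3) holds by Lemma 3.2. Proposition 4.1 now says that $\tau$ is exact, contrary to Lemma 2.1(a). ∎

**Part 2.** Take $m=C+k+q+1=2qk+2q+k+2$. Since $k\ge2$, we have $m\le5qk$. If $n<m+k-1$, then $n<3qk^2$ and the claimed bound is not positive. So assume $n\ge m+k-1$.

Suppose that $R_k(a)<N_{q+1}$ for every $a$. By (6) and Lemma 3.1, there are subspaces $W'_a$ of dimension $q+1$ with $K_a:=W'_a\Lambda^{k-1}\subset\bar I_a$. Let $W_a$ be any hyperplane in $W'_a$, so that $W_a\Lambda^{k-1}\subsetneq K_a$.

The surjection $Q(\sigma)\to\Lambda/(\sum_{a\in\sigma}W'_a)$ has kernel in weights $\le k-1$. So $T_i(Q(\sigma))$ lies in weights $\le k-1+i$. For $i\le q+1$ these weights are less than $m-C$, so (3) holds. Again Proposition 4.1 contradicts Lemma 2.1(a).

Hence $R_k(a)\ge N_{q+1}$ for some $a$. The number $N_{q+1}$ counts the $k$-subsets of $\{q+1,\dots,n\}$ with at most one element $\le m$. Therefore
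$$N_{q+1}\ge\binom{n-q}{k}-\binom{m-q}{2}\binom{n-q-2}{k-2}\ge\Big(1-\frac{k^2m^2}{2n^2}\Big)\binom{n-q}{k}.$$
Finally, $k^2m^2/2\le13q^2k^4$. ∎

## 6. The lower bound in Theorem B

Let $X=(S^p)^n$ with $p$ arbitrary. Let $x_1,\dots,x_n$ now be the pullbacks of the volume forms of the factors, so that $x_j\wedge x_j=0$. Let $V$ be their span. Suppose that for every $a$ the kernel $W_a$ of $V\to H^p(U_a)$ has dimension at least $q+1$. We will show that $x_1\cdots x_n$ is exact, which is false.

For each simplex $\sigma$ of the nerve, put
$$U'_\sigma=\Big\{\min_{a\in\sigma}\lambda_a>\max_{b\notin\sigma}\lambda_b\Big\}\subset U_\sigma,$$
where an empty maximum is $0$. These open sets cover $X$, and two of them meet only if the corresponding simplices are nested. So they form a cover of multiplicity at most $q+1$. Let $(\mu_\sigma)$ be a subordinate partition of unity.

Put $W(\sigma)=\sum_{a\in\sigma}W_a$ and
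$$S(\sigma)=\big\{j:\ x_j\notin W(\sigma)+\langle x_1,\dots,x_{j-1}\rangle\big\}.$$
The $x_j$ with $j\in S(\sigma)$ give a basis of $V/W(\sigma)$, so $|S(\sigma)|\le n-q-1$. If $\sigma\subset\sigma'$, then $S(\sigma')\subset S(\sigma)$.

Let $\pi_\sigma$ be the projection of $V$ onto $\langle x_j:j\in S(\sigma)\rangle$ along $W(\sigma)$. Choose forms $\beta_{j\sigma}$ on $U'_\sigma$ with $d\beta_{j\sigma}=x_j-\pi_\sigma x_j$. Then $x_j$ is cohomologous to
$$\tilde x_j=x_j-d\sum_\sigma\mu_\sigma\beta_{j\sigma}
=\sum_\sigma\mu_\sigma\,\pi_\sigma x_j-\sum_\sigma d\mu_\sigma\wedge\beta_{j\sigma}.$$

Fix a point of $X$, and let $\sigma_0$ be the smallest simplex whose set $U'_{\sigma_0}$ contains it. At this point the first sum lies, for every $j$, in the span of the forms $x_i$ with $i\in S(\sigma_0)$. There are at most $n-q-1$ of these forms, and each has square zero. So a product of $n-q$ first sums vanishes. A product of $q+1$ second sums vanishes by (1).

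Every term in the expansion of $\tilde x_1\cdots\tilde x_n$ contains one of these two kinds of product. Thus $\tilde x_1\cdots\tilde x_n=0$, and $x_1\cdots x_n$ is exact. This contradiction shows that some $U_a$ carries rank at least $n-q$. ∎

## 7. Sharpness and total width

**Sharpness in Theorems A and B.** Map $(S^p)^n$ to $[-1,1]^q\subset Y$ by the height functions of the first $q$ factors. Each fibre projects to a proper subset of each of these factors. So the first $q$ generators of the cohomology ring vanish on every fibre, and the rank in degree $kp$ is at most $\binom{n-q}{k}$. ∎

**Proof of Corollary C.** Let
$$a_n=\sum_{0\le k\le n/(q+1)}\binom{n-qk}{k}.$$
Then $a_n=1$ for $0\le n\le q$, and Pascal's rule gives $a_n=a_{n-1}+a_{n-q-1}$ for $n>q$. By induction, $a_n\ge\rho_q^{\,n-q}$. The sum has at most $n+1$ terms. Each term is a lower bound for the total width, by Theorem A(3) for $k\ge1$ and trivially for $k=0$. ∎

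The equation $\rho_q^q(\rho_q-1)=1$ gives $\log\rho_q\sim(\log q)/q$. Indeed, substituting $\rho=1+c(\log q)/q$ with fixed $c>0$ makes its left side $q^{c-1+o(1)}$.

**The upper bound quoted in §1.** This is the standard skeleton construction. Put $r=\lfloor n/(q+1)\rfloor$ and triangulate $T^n$. Map the barycentric subdivision simplicially to $\Delta^q$ by sending the barycentre of each $j$-simplex to the vertex $\lfloor j/(r+1)\rfloor$.

Every fibre lies in the preimage of the open star of a vertex. That preimage deformation retracts to a complex of dimension at most $r$. So restriction to every fibre vanishes in degrees above $r$, and
$$\operatorname{width}_*(T^n/\mathbb R^q)\le\sum_{j\le r}\binom nj\le\big(e(q+1)\big)^{n/(q+1)}.$$
The same map shows that $\operatorname{width}_k(T^n/\mathbb R^q)=0$ when $n<(q+1)k$. So the range of $n$ in Theorem A(3) is optimal, and some lower bound on $n$ is necessary in Theorem A(1).
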